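\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\LP}{LP}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\epsilon}{\varepsilon}

\title[The LP optimum in the Hamming and Johnson schemes]{The linear programming optimum for high-rate codes in the Hamming and Johnson schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E30; Secondary 94B65, 90C05, 33C45}

\begin{document}

\begin{abstract}
Delsarte's linear program bounds the size of a code with minimum distance $d$ in an association scheme. Schmidt and Wei\ss{} recently computed its optimum for most $q$-analogs of the Hamming and Johnson schemes. For these two schemes themselves, the problem has been open since the 1970s. We solve it when the distance is small compared with the alphabet size or with the square root of the length. In the Hamming scheme $H(n,q)$, we give an exact formula for the optimum that holds for every length $n$ if $q>d$. The same formula holds if $3\le q=o(\sqrt n)$ and $d\le(2-\epsilon)\sqrt n$, and the constant $2$ is best possible. For odd distances in this range, and also for binary codes, the optimum is asymptotically equal to the sphere-packing bound. We obtain a corresponding exact formula in the Johnson scheme. The proofs combine the discrete moment problem with positivity properties of divided differences of Krawtchouk and dual Hahn polynomials.
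\end{abstract}

\maketitle

\section{Introduction}

Delsarte's linear programming method \cite{Delsarte} is the standard source of upper bounds on the size of codes in association schemes. Every feasible solution of the dual program gives such a bound. It is much harder to show that a given solution cannot be improved. Schmidt and Wei\ss{} \cite{SW} did this for most of the ordinary and affine $q$-analogs of the Hamming and Johnson schemes, and they point out that the problem is unsolved for the Hamming scheme $H(n,q)$ and the Johnson scheme $J(n,m)$.

Two exact results for these schemes are recorded in \cite[Thm.~3.1]{SW}. In $H(n,q)$, the optimum for minimum distance $d$ is the Singleton bound if $q\ge\max\{d,n-d+2\}$. This goes back to Piret, see \cite[\S~4.3.2]{Delsarte}, and it applies only to lengths $n\le 2q-2$. In $J(n,m)$, the optimum is the size of a Steiner system if $m$ is sufficiently large and the divisibility conditions hold, by the existence of designs \cite{Keevash,GKLO}. For large distances, there are the bounds of Levenshtein \cite{Levenshtein} and their refinements in \cite{BDS}. For binary codes whose distance is proportional to the length, the bound of \cite{MRRW} was recently improved, and Salmon \cite{Salmon} determined the exponential growth rate of the optimum.

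In this paper, we determine the optimum exactly in the high-rate range. Our first main result, Theorem~\ref{thm:hamming}, gives the optimum in $H(n,q)$ for all $n$ as soon as $q>d$. It also gives the optimum for small nonbinary alphabets up to the distance $(2-\epsilon)\sqrt n$, and shows that the formula stops being true at $2\sqrt n$. Our second main result, Theorem~\ref{thm:johnson}, gives the optimum in $J(n,m)$ for $d\le\sqrt n/9$ if $m\ge(1+\epsilon)n$ and $n$ is large, and for all $d$ if $m\ge n(n-1)$. Finally, Theorem~\ref{thm:asymptotic} shows that the linear program improves the sphere-packing bound only by a factor $1+o(1)$ for odd distances up to $(2-\epsilon)\sqrt n$, including in the binary case.

These results are not a complete solution. We do not obtain an exact formula for binary codes, and for a fixed alphabet we do not determine the optimum beyond distance $2\sqrt n$.

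The quantity in our formula is not new. It is the optimum of a discrete moment problem, whose structure was found by Pr\'ekopa \cite{Prekopa}, see also \cite{BP}. In the Hamming case, it is the largest probability that $(d-1)$-wise independent events of probability $1/q$ all occur, which was studied by Peled, Yadin, and Yehudayoff \cite{PYY}. Polynomials with pairs of consecutive integer zeros were also used for codes in \cite{CZ} and \cite{BDS}. The moment problem ignores the requirement that the inner distribution is nonnegative at distances $d,d+1,\dots,n$. Our contribution is to decide when its extremal solution satisfies all these constraints.

The paper is organized as follows. Section~\ref{sec:codes} contains background on the two schemes, and Section~\ref{sec:main} contains the main results. In Section~\ref{sec:dual}, we give the dual solution together with a candidate for the primal solution. In Section~\ref{sec:primal}, we prove that the candidate is feasible.

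\section{Codes in the Hamming and Johnson schemes}\label{sec:codes}

We refer to \cite{Delsarte} and \cite[\S~9.1, 9.2]{BCN} for the facts in this section. Both schemes have $n$ classes. We write $X$ for the underlying set and $v_i$ for the valencies. It is convenient to number the eigenspaces in reverse, so that the trivial eigenspace has index $n$. Let $\mu(x)$ be the dimension of the eigenspace with index $x$, divided by $|X|$. Then $\mu$ is a probability measure on $\{0,1,\dots,n\}$.

There are numbers $0=\theta_0<\theta_1<\dots<\theta_n$ and polynomials $P_i$ of degree $i$ with positive leading coefficient such that the $i$th adjacency matrix has eigenvalue $P_i(\theta_x)$ on the eigenspace with index $x$. For a measure $\nu$ on $\{0,\dots,n\}$, we write $\EE_\nu F=\sum_x\nu(x)F(\theta_x)$. We have
\begin{equation}\label{eq:orth}
P_i(\theta_n)=v_i\qquad\text{and}\qquad \EE_\mu P_iP_j=\delta_{ij}v_i .
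\end{equation}
In particular,
\begin{equation}\label{eq:crude}
|P_i(\theta_x)|\le\sqrt{v_i/\mu(x)} .
\end{equation}

\subsubsection*{Hamming scheme}
In $H(n,q)$, the set $X$ consists of the words of length $n$ over $q$ symbols. We have $\theta_x=x$ and $v_i=\binom ni(q-1)^i$, and $\mu$ is the binomial distribution with parameters $n$ and $1/q$. The $P_i$ are the Krawtchouk polynomials, given by
\begin{equation}\label{eq:gen}
\sum_{i=0}^n P_i(x)z^i=(1+(q-1)z)^x(1-z)^{n-x}.
\end{equation}

\subsubsection*{Johnson scheme}
In $J(n,m)$ with $m\ge n$, the set $X$ consists of the $n$-subsets of an $(m+n)$-set, and two subsets have distance $i$ if they share $n-i$ elements. Put $\delta=m-n$. We have $v_i=\binom ni\binom mi$ and
\[
\theta_x=x(x+\delta+1),\qquad
\mu(x)=\frac{2x+\delta+1}{m+x+1}\binom{m+n}{n-x}\Big/\binom{m+n}{n}.
\]
The $P_i$ are the dual Hahn polynomials
\begin{equation}\label{eq:hahn}
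P_i=\sum_{\ell=0}^i(-1)^{i-\ell}\binom{n-\ell}{i-\ell}\frac{N_\ell}{\ell!^2},
\qquad\text{where } N_\ell(\theta)=\prod_{s=0}^{\ell-1}(\theta-\theta_s).
\end{equation}
Inverting \eqref{eq:hahn} and using \eqref{eq:orth} gives $\EE_\mu N_\ell=\ell!^2\binom n\ell$. Moreover, $N_\ell(\theta_n)=\ell!^2\binom n\ell\binom{m+\ell}{\ell}$.

\subsubsection*{The linear program}
Let $1\le d\le n$. Delsarte's linear program for $d$-codes maximizes $A_0+\dots+A_n$ subject to $A_0=1$, $A_1=\dots=A_{d-1}=0$, and the nonnegativity of the inner distribution $(A_i)$ and of its dual distribution. Its optimum is denoted by $\LP(d)$. The dual distribution divided by $|X|$ is a probability measure $\nu$. It satisfies $A_i=\EE_\nu P_i$ and $\sum_iA_i=|X|\,\nu(n)$.

We say that a probability measure $\nu$ on $\{0,\dots,n\}$ has \emph{strength} $s$ if $\EE_\nu F=\EE_\mu F$ for all polynomials $F$ of degree at most $s$. By \eqref{eq:orth}, this means that $\EE_\nu P_i=0$ for $1\le i\le s$. Therefore
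\begin{equation}\label{eq:LP}
\LP(d)=|X|\max\{\nu(n):\nu\text{ has strength $d-1$ and $\EE_\nu P_i\ge0$ for $d\le i\le n$}\}.
\end{equation}

\section{Main results}\label{sec:main}

We call a $(d-1)$-subset $T$ of $\{0,1,\dots,n-1\}$ \emph{admissible} if it is a disjoint union of pairs $\{t,t+1\}$, together with the single element $0$ if $d$ is even. We define
\begin{equation}\label{eq:M}
M(d)=\min_{T\text{ admissible}}\;\sum_{x=0}^n\mu(x)\prod_{t\in T}\frac{\theta_x-\theta_t}{\theta_n-\theta_t}.
\end{equation}
In the Hamming scheme, this reads
\[
q^nM(d)=\min_{T\text{ admissible}}\;\sum_{x=0}^n\binom nx(q-1)^{n-x}\prod_{t\in T}\frac{x-t}{n-t}.
\]
We can now state our first main result.

\begin{thm}\label{thm:hamming}
Consider $d$-codes in $H(n,q)$ with $1\le d\le n$.
\begin{enumerate}[(a)]
\item If $q>d$, then $\LP(d)=q^nM(d)$.
\item For every $\epsilon>0$, there is $c>0$ such that $\LP(d)=q^nM(d)$ whenever $3\le q\le c\sqrt n$ and $d\le(2-\epsilon)\sqrt n$.
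\item Fix $q\ge3$ and $\beta>2$. If $d$ is even and $d/\sqrt n\to\beta$, then $\LP(d)<q^nM(d)$ for all sufficiently large $n$.
\end{enumerate}
\end{thm}

Combining (a) with the case $\epsilon=1$ of (b) gives a range that does not depend on the alphabet.

\begin{cor}
There is an absolute constant $c>0$ such that $\LP(d)=q^nM(d)$ in $H(n,q)$ for all $q\ge3$ and all $d\le c\sqrt n$.
\end{cor}

For example, let $d=3$, $q\ge4$, and $n\ge3$, and write $n-1=qt+\rho$ with $0\le\rho<q$. The minimum in \eqref{eq:M} is attained at $T=\{t,t+1\}$, and
\[
\LP(3)=q^{n-2}\,\frac{n(q-1)-(\rho+1)(q-1-\rho)}{(n-t)(n-t-1)}.
\]
The formula of Theorem~\ref{thm:hamming} does not extend to binary codes. In $H(5,2)$, we have $\LP(3)=4$, whereas $2^5M(3)=16/3$.

Our second main result concerns the Johnson scheme.

\begin{thm}\label{thm:johnson}
Consider $d$-codes in $J(n,m)$ with $1\le d\le n\le m$.
\begin{enumerate}[(a)]
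\item If $m\ge n(n-1)$, then
\[
\LP(d)=\binom{m+n}{n}M(d)=\binom{m+n}{n-d+1}\Big/\binom{n}{n-d+1}.
\]
\item For every $\epsilon>0$, there is $n_0$ such that $\LP(d)=\binom{m+n}{n}M(d)$ whenever $n\ge n_0$, $m\ge(1+\epsilon)n$, and $d\le\sqrt n/9$.
\end{enumerate}
\end{thm}

Part (a) removes the divisibility conditions from \cite[Thm.~3.1(a)]{SW} and makes the condition on $m$ explicit. Part (b) applies to codes of any fixed relative weight below $1/2$.

Our last result compares the optimum with the sphere-packing bound. It includes the binary case.

\begin{thm}\label{thm:asymptotic}
Fix $\epsilon>0$ and let $n\to\infty$ with $2\le q=o(\sqrt n)$ and $2e+1\le(2-\epsilon)\sqrt n$. Then in $H(n,q)$ we have
\[
\LP(2e+1)=(1-o(1))\,\frac{q^n}{\sum_{i=0}^e\binom ni(q-1)^i}.
\]
\end{thm}

\section{Feasible solution of the dual LP}\label{sec:dual}

Let $f$ be a polynomial of degree at most $d-1$ with $f(\theta_x)\ge0$ for all $x$ and $f(\theta_n)>0$. Every $\nu$ of strength $d-1$ satisfies
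\begin{equation}\label{eq:weak}
\nu(n)f(\theta_n)\le\EE_\nu f=\EE_\mu f .
\end{equation}
Equality holds if and only if $\nu$ is supported on $n$ and the zeros of $f$. For an admissible set $T$, the polynomial $f_T=\prod_{t\in T}(\theta-\theta_t)$ is nonnegative at every $\theta_x$. Hence \eqref{eq:LP} and \eqref{eq:weak} give
\[
\LP(d)\le|X|\,M(d).
\]

The next lemma is the standard structure theorem for discrete moment problems \cite{Prekopa}. We include the proof because we also need a variant for the binary case.

\begin{lem}\label{lem:moment}
Let $\Lambda=\{0,\dots,n\}$, or, in $H(n,2)$ with $2d\le n$, let $\Lambda$ be the set of even or of odd numbers in this range. Let $\omega$ be the minimum of $\EE_\mu f$ over all polynomials $f$ of degree at most $d-1$ with $f(\theta_n)=1$ and $f(\theta_x)\ge0$ for $x\in\Lambda$. Then the following hold.
\begin{enumerate}[(a)]
\item The minimum is attained at a multiple of $f_T$, where $T$ is a $(d-1)$-subset of $\Lambda\setminus\{n\}$. The set $T$ is a disjoint union of pairs of consecutive elements of $\Lambda$, together with $\min\Lambda$ if $d$ is even.
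\item There is a probability measure $\nu$ of strength $d-1$ that is supported on $T\cup\{n\}$ and satisfies $\nu(n)=\omega$.
\end{enumerate}
In particular, $\omega=M(d)$ if $\Lambda=\{0,\dots,n\}$.
\end{lem}

\begin{proof}
The measure $\mu$ conditioned on $\Lambda$ has strength $d-1$. For a parity class, this holds because $\sum_x(-1)^x\binom nxF(x)=0$ if $\deg F<n$. Hence the sublevel sets of the objective function are bounded, and the minimum is attained at a vertex of a polyhedron of dimension $d-1$. The corresponding polynomial has $d-1$ simple zeros $\theta_t$ with $t\in\Lambda\setminus\{n\}$. Each maximal run of consecutive zeros that does not contain $\min\Lambda$ has even length, because the polynomial is positive on both sides of the run. This proves (a). Part (b) is linear programming duality together with complementary slackness.
\end{proof}

For $\Lambda=\{0,\dots,n\}$, we call $\nu$ the \emph{extremal measure}. It is the only measure of strength $d-1$ with $\nu(n)=M(d)$. Indeed, any such measure is supported on the $d$ points of $T\cup\{n\}$ by \eqref{eq:weak}, and it is then determined by its moments. Consequently,
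\begin{equation}\label{eq:criterion}
\LP(d)=|X|\,M(d)\iff\text{the extremal measure satisfies $\EE_\nu P_i\ge0$ for $d\le i\le n$.}
\end{equation}

For a set $Z$ of indices, let $F[Z]$ be the divided difference of $F$ at the points $\theta_z$ with $z\in Z$. We refer to \cite{deBoor} for the basic properties of divided differences.

\begin{lem}\label{lem:error}
Let $\nu$ be the extremal measure. Then every function $F$ on $\{\theta_0,\dots,\theta_n\}$ satisfies
\[
\EE_\nu F-\EE_\mu F=\sum_{x\notin T\cup\{n\}}\mu(x)f_T(\theta_x)(\theta_n-\theta_x)\,F[T\cup\{x,n\}].
\]
In particular, $\EE_\nu P_i\ge0$ if $P_i[Z]\ge0$ for every $(d+1)$-set $Z$ containing $n$.
\end{lem}

\begin{proof}
Let $I$ be the polynomial of degree at most $d-1$ that interpolates $F$ on $T\cup\{n\}$. Then $\EE_\nu F=\EE_\nu I=\EE_\mu I$. Now apply Newton's formula
\[
F(\theta_x)-I(\theta_x)=f_T(\theta_x)(\theta_x-\theta_n)F[T\cup\{x,n\}].\qedhere
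\]
\end{proof}

\section{Feasible solution of the primal LP}\label{sec:primal}

In this section, we verify the criterion \eqref{eq:criterion}. For large alphabets, every term in Lemma~\ref{lem:error} is nonnegative. For small alphabets, we compute the whole inner distribution asymptotically. The Johnson scheme is treated last.

\subsection{Hamming scheme and large alphabets}

\begin{proof}[Proof of Theorem~\ref{thm:hamming}~(a)]
By Lemma~\ref{lem:error}, it suffices to show that $P_i[S\cup\{n\}]\ge0$ for every $d$-subset $S$ of $\{0,\dots,n-1\}$.

We first reduce to intervals. We have $P_i[S\cup\{n\}]=G[S]$, where $G(x)=P_i[\{x,n\}]$. Let $s_0$ and $s_1$ be the smallest and largest elements of $S$. If $s_0<y<s_1$ and $y\notin S$, then
\[
(s_1-s_0)G[S]=(s_1-y)\,G[S\cup\{y\}\setminus\{s_0\}]+(y-s_0)\,G[S\cup\{y\}\setminus\{s_1\}].
\]
Both sets on the right have smaller diameter than $S$. By induction, we may assume that $S=\{a,a+1,\dots,a+d-1\}$.

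Put $N=n-a$. By \eqref{eq:gen},
\[
\sum_iP_i(a+y)z^i=(1+(q-1)z)^a\sum_{\ell=0}^N\binom y\ell(qz)^\ell(1-z)^{N-\ell}.
\]
The divided difference of $\binom y\ell$ at $y=0,1,\dots,d-1,N$ is zero for $\ell<d$, and it is $\binom N\ell/(d!\binom Nd)$ for $\ell\ge d$. The integral form of Taylor's remainder therefore gives
\[
\sum_iP_i[S\cup\{n\}]z^i=\frac{(qz)^d}{(d-1)!}\,(1+(q-1)z)^a\int_0^1(1-u)^{d-1}\bigl(1+(qu-1)z\bigr)^{N-d}\,du.
\]
All coefficients on the right are nonnegative if
\[
I_\ell=\int_0^1(1-u)^{d-1}(qu-1)^\ell\,du\ge0\qquad\text{for all $\ell\ge0$.}
\]
This is clear for even $\ell$, and $I_1=\frac1d\bigl(\frac q{d+1}-1\bigr)\ge0$ since $q>d$.

Now let $\ell$ be odd and substitute $t=qu-1$. Then $I_{\ell+2}-I_\ell$ is the integral of $t^\ell(t^2-1)$ over $[-1,q-1]$ against a nonnegative and nonincreasing weight. The integrand is odd, it is nonnegative on $[-1,0]$, and it is nonnegative for $t\ge1$. Hence $I_{\ell+2}\ge I_\ell$, which completes the proof.
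\end{proof}

\subsection{Hamming scheme and small alphabets}

In this subsection and the next, we consider a sequence of parameters with $e\ge1$ and
\begin{equation}\label{eq:regime}
n\to\infty,\qquad q=o(\sqrt n),\qquad \frac{e^2}{n}\to\tau<\infty,\qquad\frac1{q-1}\to r .
\end{equation}
Put $V=v_0+\dots+v_e$ and define
\[
\varphi(t)=\exp\bigl(-\tau(1-r)t-\tau rt^2\bigr)=\sum_{j\ge0}c_jt^j,\qquad s_\ell=c_0+\dots+c_\ell .
\]
Note that $s_\ell\to\exp(-\tau)$ as $\ell\to\infty$. For a measure $\nu$, we write $a_i(\nu)=\EE_\nu P_i/v_i$. The following proposition is the main step.

\begin{prop}\label{prop:limit}
Assume \eqref{eq:regime} and let $d=2e+1$. Let $\Lambda$, $\omega$, and $\nu$ be as in Lemma~\ref{lem:moment}. Then $\omega=(1-o(1))/V$ and
\[
\frac{a_{d+\ell}(\nu)}{\omega}=\exp(\tau)\,s_\ell+o(1).
\]
The error term is uniform for $d\le d+\ell\le n$ if $q\ge3$, and for $d\le d+\ell\le n/2$ if $q=2$.
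\end{prop}

For $\Lambda=\{0,\dots,n\}$, estimates for $\omega$ in a wider range can be found in \cite{PYY}.

We introduce some notation for the proof. Put $\lambda=n/q$ and $L=n-\lambda$, so that $e=o(\lambda)$ and $L\ge n/2$. Let $\|\cdot\|$ be the norm of $L^2(\mu)$. The monic polynomials $p_i=i!\,q^{-i}P_i$ satisfy
\[
xp_i=p_{i+1}+\bigl(\lambda+i(1-2/q)\bigr)p_i+b_ip_{i-1},\qquad b_i=\frac{i(n-i+1)(q-1)}{q^2}\le i\lambda,
\]
and $\|p_i\|^2=b_1\cdots b_i$, see \cite[\S~9.11]{KLS}. The zeros $\xi$ of $p_i$ are the eigenvalues of the corresponding Jacobi matrix. Gershgorin's theorem and the traces of this matrix and of its square give
\begin{equation}\label{eq:zeros}
\begin{gathered}
|\xi-\lambda|\le i+2\sqrt{i\lambda},\qquad
\sum_\xi(\xi-\lambda)=\binom i2\Bigl(1-\frac2q\Bigr),\\
\sum_\xi(\xi-\lambda)^2=\sum_{s=0}^{i-1}s^2\Bigl(1-\frac2q\Bigr)^2+2\sum_{s=1}^{i-1}b_s\le2i^2n .
\end{gathered}
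\end{equation}

Let $h\in\{1,2\}$ be the gap between consecutive elements of $\Lambda$. By Lemma~\ref{lem:moment}, the polynomial $f=f_T$ has the form $f(x)=g(x)g(x-h)$, where $g$ is monic of degree $e$ and $0<g(n-h)\le g(n)$. We first locate the zeros of $f$.

\begin{lem}\label{lem:nodes}
We have $\omega=(1-o(1))/V$. For large $n$, we also have $\EE_\mu f\ge1/2$, $\EE_\mu|f|=(1+o(1))\EE_\mu f$, and $|t-\lambda|\le10\sqrt{e\lambda}+2$ for all $t\in T$. Finally, $f(z)=(1+o(1))p_e(z)^2$ uniformly for complex $z$ with $|z-\lambda|\ge L/100$.
\end{lem}

\begin{proof}
From \eqref{eq:gen} we find
\[
P_i(x)-P_i(x-1)=q\sum_{s=1}^i(1-q)^{s-1}P_{i-s}(x).
\]
Put $\kappa^2=e(q-1)/(n-e)=o(1)$. For $i\le e$, we have $(q-1)^2v_{i-1}/v_i\le\kappa^2$. In the orthonormal basis $P_i/\sqrt{v_i}$, the coefficient with index $s$ above therefore has absolute value at most $2\kappa^s$. So the backward difference operator has norm at most $2\kappa/(1-\kappa)=o(1)$ on polynomials of degree at most $e$. It follows that both $\EE_\mu f$ and $\EE_\mu|f|$ equal $(1+o(1))\|g\|^2$. Since $\|g\|\ge\|p_e\|\ge1$, we obtain $\EE_\mu f\ge1/2$.

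Let $K=(P_0+\dots+P_e)/V$. Then $K(n)=1$ and $\|K\|^2=1/V$, so the choice $K^2$ in Lemma~\ref{lem:moment} shows that $\omega\le1/V$. Put $u=g/g(n)$. We have $\EE_\mu uK=u(n)/V=1/V$, and hence
\[
\frac1V+\|u-K\|^2=\|u\|^2\le(1+o(1))\frac{\EE_\mu f}{f(n)}=(1+o(1))\,\omega .
\]
This gives $\omega=(1-o(1))/V$ and $\|u-K\|=o(\|K\|)$. Since $v_e=(1-o(1))V$, the component of $u$ orthogonal to $P_e$ has norm $o(\|u\|)$. For large $n$, we can therefore write
\[
g=p_e+\sum_{s=1}^e\alpha_sp_{e-s}\qquad\text{with}\quad|\alpha_s|\le\frac{\|p_e\|}{\|p_{e-s}\|}\le(e\lambda)^{s/2}.
\]
The zeros of $p_1,\dots,p_e$ lie within $3\sqrt{e\lambda}$ of $\lambda$. By interlacing, $p_{s-1}/p_s$ is a convex combination of the functions $1/(z-\xi)$, where $\xi$ runs over the zeros of $p_s$. For $|z-\lambda|\ge10\sqrt{e\lambda}$, we obtain
\[
\Bigl|\frac{g(z)}{p_e(z)}-1\Bigr|\le\sum_{s\ge1}\Bigl(\frac{\sqrt{e\lambda}}{|z-\lambda|-3\sqrt{e\lambda}}\Bigr)^s\le\frac16 .
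\]
So $g$ has no zeros in this region. For $|z-\lambda|\ge L/100$, the sum is $o(1)$, and $g(z-h)/g(z)=1+O(e/n)$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Let $i=d+\ell$ and $R=L/100$. By Lemma~\ref{lem:nodes}, the function $\Phi=p_i/f$ has a Laurent expansion
\[
\Phi(z)=\sum_{s\le\ell+1}\Phi_s(z-\lambda)^s\qquad\text{for $|z-\lambda|\ge R$.}
\]
Its polynomial part $Q$ is the quotient of $p_i$ by $f$. The remainder $p_i-fQ$ has degree less than $2e$, so it has the same mean under $\nu$ and $\mu$. Moreover, $\EE_\mu p_i=0$ and $\EE_\nu(fQ)=\omega f(n)Q(n)$. Write $\widetilde\EE F=\EE_\mu(fF)/\EE_\mu f$. Since $\EE_\mu f=\omega f(n)$, we obtain the identity
\begin{equation}\label{eq:key}
\frac{a_i(\nu)}\omega=\frac{Q(n)-\widetilde\EE Q}{\Phi(n)} .
\end{equation}
The functional $\widetilde\EE$ is a signed measure of total mass $1$ and total variation $1+o(1)$. We have $|f(x)|\le n^{2e}$ on $\{0,\dots,n\}$. By Hoeffding's inequality, the variation of $\widetilde\EE$ on the set $|x-\lambda|>\gamma n$ is therefore at most
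\begin{equation}\label{eq:tail}
4n^{2e}\exp(-2\gamma^2n)=\exp(-2\gamma^2n+o(n))
\end{equation}
for every fixed $\gamma>0$. We now distinguish three ranges. Put $\vartheta=10^{-6}$.

\smallskip
\emph{Fixed $\ell$.} Write $t=L/(z-\lambda)$. For $j=O(\sqrt n)$ and $|z-\lambda|\ge R$, expand $\log(1-(\xi-\lambda)/(z-\lambda))$ and sum over the zeros $\xi$ of $p_j$. By \eqref{eq:zeros}, the terms of order at least three contribute $O(j(j+\sqrt{j\lambda})^3/n^3)=o(1)$, and
\[
p_j(z)=(z-\lambda)^j\exp\Bigl(-\frac{j^2}{2n}\bigl((1-r)t+rt^2\bigr)+o(1)\Bigr).
\]
We apply this with $j=e$ and with $j=i$, for which $j^2/2n$ tends to $\tau/2$ and $2\tau$, respectively. Together with Lemma~\ref{lem:nodes}, this gives, uniformly for $|z-\lambda|\ge R$,
\begin{equation}\label{eq:fasym}
f(z)=(1+o(1))(z-\lambda)^{2e}\varphi(t),\qquad\Phi(z)=(1+o(1))(z-\lambda)^{\ell+1}\varphi(t).
\end{equation}
Cauchy's formula now shows that $\Phi_{\ell+1-j}=L^j(c_j+o(1))$ for each fixed $j$. Hence $Q(n)=L^{\ell+1}(s_{\ell+1}+o(1))$. By \eqref{eq:tail}, only the constant term of $Q$ contributes to $\widetilde\EE Q$ in the limit, so $\widetilde\EE Q=L^{\ell+1}(c_{\ell+1}+o(1))$. Also $\Phi(n)=L^{\ell+1}(\exp(-\tau)+o(1))$. Thus \eqref{eq:key} tends to $\exp(\tau)s_\ell$.

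\smallskip
\emph{The range $i\le\vartheta n$.} Let $H$ be the maximum of $|\Phi|$ on the circle $|z-\lambda|=R$. Then $|\Phi_s|\le HR^{-s}$, which gives $|Q(n)-\Phi(n)|\le H$. Since $R\ge n/200$ and $200^\vartheta<\exp(2/200^2)$, the bound \eqref{eq:tail} implies
\[
\bigl|\widetilde\EE\,(x-\lambda)^s\bigr|\le2R^s\qquad\text{for $0\le s\le\ell+1$.}
\]
Hence $|\widetilde\EE Q|\le2(\ell+2)H$.

The inequality $|1-w|\le\exp(-\operatorname{Re}w+|w|^2/2)$ and \eqref{eq:zeros} show that $|p_i(z)|\le R^i\exp(5\cdot10^4\,i^2/n)$ on the circle. We also have
\[
p_i(n)=L^i\prod_{s<i}\Bigl(1-\frac sn\Bigr)\ge L^i\exp(-i^2/n).
\]
Using the first formula in \eqref{eq:fasym} and $i^2\le2d^2+2\vartheta n\ell$, we find
\[
\frac H{\Phi(n)}=O\bigl(100^{-\ell}\exp(10^5i^2/n)\bigr)=O(30^{-\ell}).
\]
By \eqref{eq:key}, it follows that $a_i(\nu)/\omega=1+O((\ell+1)30^{-\ell})$, where the implied constant does not depend on $n$ or $\ell$.

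\smallskip
\emph{The range $i>\vartheta n$.} Here $v_i\ge2^i\ge2^{\vartheta n}$, where we use $i\le n/2$ if $q=2$. The standard entropy bound for binomial probabilities gives
\[
\mu(x)\ge\frac1{n+1}\exp\Bigl(-\frac{(x-\lambda)^2}{\lambda(1-1/q)}\Bigr).
\]
By Lemma~\ref{lem:nodes}, this is $\exp(-o(n))$ for $x\in T$. Also $\omega=\exp(-o(n))$. From \eqref{eq:crude} we obtain
\[
|a_i(\nu)-\omega|\le\max_{x\in T}\bigl(v_i\mu(x)\bigr)^{-1/2}=o(\omega).
\]

Since $\exp(\tau)s_\ell\to1$ as $\ell\to\infty$, the three ranges together give the uniform statement.
\end{proof}

We next reduce even distances to odd ones.

\begin{lem}\label{lem:even}
Let $\nu'$ be the extremal measure for distance $2e+1$ in $H(n-1,q)$, and let $\nu$ be the extremal measure for distance $2e+2$ in $H(n,q)$. Then
\[
a_i(\nu')=a_i(\nu)+(q-1)\,a_{i+1}(\nu)\qquad\text{for $0\le i\le n-1$.}
\]
\end{lem}

\begin{proof}
We mark all quantities belonging to $H(n-1,q)$ with a prime. We have $x\mu(x)=\lambda\mu'(x-1)$. Define a measure $\nu$ of total mass one by $x\nu(x)=\lambda\nu'(x-1)$ for $1\le x\le n$.

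The divided differences of order $2e+1$ of $F(x)=1/(x+1)$ are negative. By Lemma~\ref{lem:error}, we have $\EE_{\nu'}F\le\EE_{\mu'}F$, so that $\nu(0)\ge\mu(0)>0$. Thus $\nu$ is a probability measure, and by construction it has strength $2e+1$. It attains equality in \eqref{eq:weak} for the polynomial $xf_{T'}(x-1)$, so it is the extremal measure.

From \eqref{eq:gen} we have the identity
\[
\frac{qx}{n}\cdot\frac{P_i'(x-1)}{v_i'}=\frac{P_i(x)}{v_i}+(q-1)\frac{P_{i+1}(x)}{v_{i+1}} .
\]
Taking the mean under $\nu$ proves the lemma.
\end{proof}

Define $u_{-1}=0$ and $u_\ell=s_\ell-ru_{\ell-1}$ for $\ell\ge0$. The threshold in Theorem~\ref{thm:hamming} comes from
\begin{equation}\label{eq:u1}
u_1=(1-r)(1-\tau).
\end{equation}

\begin{lem}\label{lem:positive}
If $0\le\tau<1$ and $0\le r\le1/2$, then $\inf_{\ell\ge0}u_\ell>0$ and $\inf_{\ell\ge0}s_\ell>0$.
\end{lem}

\begin{proof}
We have $s_\ell=u_\ell+ru_{\ell-1}$ and $u_\ell\to\exp(-\tau)/(1+r)$. It therefore suffices to show that $u_\ell>0$ for each $\ell\ge0$. Put $A=\tau(1-r)$ and $B=\tau r$. Then $c_0=1$ and
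\[
c_1=-A,\quad c_2=\frac{A^2}2-B,\quad c_3=AB-\frac{A^3}6,\quad c_4=\frac12\Bigl(B-\frac{A^2}2\Bigr)^2-\frac{A^4}{12}.
\]
So $u_0$, $u_1$, and $u_2=(1-\tau)(1-r+r^2)+A^2/2$ are positive.

Let $\ell\ge3$ and suppose that $u_{\ell-2}$ and $u_{\ell-1}$ are positive. Then $u_{\ell-1}\le s_{\ell-1}$, and hence $u_\ell\ge s_\ell-s_{\ell-1}/2=(s_\ell+c_\ell)/2$. We have
\[
s_3+c_3\ge1-\tau+\frac{A^2}2-\frac{A^3}3>0,\qquad
s_4+c_4\ge1-\tau+\frac{A^2}3-\frac{A^4}6>0 .
\]
For the remaining cases, we use $(j+1)c_{j+1}=-Ac_j-2Bc_{j-1}$ and $A+2B\le3/2$. Starting from $|c_2|\le1/2$ and $|c_3|\le1/4$, we find $|c_4|\le3/16$ and $|c_5|,|c_6|\le3/40$. For $j\ge5$, we have $|c_{j+1}|\le\max\{|c_j|,|c_{j-1}|\}/4$. This gives $\sum_{j\ge5}|c_j|\le1/5$. Hence $s_\ell+c_\ell\ge\exp(-\tau)-1/5>0$ for all $\ell\ge5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hamming}~(b) and (c)]
Suppose that (b) fails for some $\epsilon>0$. Then there is a sequence of counterexamples with $q\ge3$ and $q/\sqrt n\to0$. By (a), they satisfy $d\ge3$. After passing to a subsequence, we may assume that either $d=2e+1$ throughout or $d=2e+2$ throughout, and that \eqref{eq:regime} holds with $\tau<1$ and $r\le1/2$.

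If $d$ is odd, Proposition~\ref{prop:limit} and Lemma~\ref{lem:positive} show that $a_i(\nu)>0$ for all $i\ge d$ once $n$ is large. This contradicts \eqref{eq:criterion}.

Let $d$ be even. By Lemma~\ref{lem:even}, we have $a_{d-1}(\nu)=0$ and
\[
a_{d+\ell}(\nu)=\frac{a_{2e+1+\ell}(\nu')-a_{d+\ell-1}(\nu)}{q-1}.
\]
We apply Proposition~\ref{prop:limit} to $\nu'$ and put $\omega'=\nu'(n-1)$. Since $1/(q-1)\le1/2$, errors are damped in this recursion. So, uniformly in $\ell$,
\begin{equation}\label{eq:evenlimit}
\frac{(q-1)\,a_{d+\ell}(\nu)}{\omega'}=\exp(\tau)\,u_\ell+o(1).
\end{equation}
By Lemma~\ref{lem:positive}, this again contradicts \eqref{eq:criterion}. This proves (b).

In the situation of (c), formula \eqref{eq:evenlimit} holds with $\tau=\beta^2/4>1$. By \eqref{eq:u1}, we have $a_{d+1}(\nu)<0$ for large $n$, and the claim follows from \eqref{eq:criterion}.
\end{proof}

\subsection{Binary codes and the sphere-packing bound}

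For $q=2$, the constraints at distances close to $n$ may fail for the extremal measure. We satisfy them by averaging over the two parity classes.

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
The case $e=0$ is trivial. By passing to subsequences, we may assume that \eqref{eq:regime} holds with $\tau<1$, and that either $q\ge3$ throughout or $q=2$ throughout. The upper bound $\LP(2e+1)\le q^n/V$ follows from \eqref{eq:weak} with $f=(P_0+\dots+P_e)^2$. For $q\ge3$, the lower bound follows from Theorem~\ref{thm:hamming}~(b) and Proposition~\ref{prop:limit}.

Let $q=2$. Then $r=1$ and $s_\ell=\sum_{j\le\ell/2}(-\tau)^j/j!\ge1-\tau$. For $b\in\{0,1\}$, let $\nu_b$ and $\omega_b$ be given by Lemma~\ref{lem:moment} with $d=2e+1$ and $\Lambda=\{x:n-x\equiv b\pmod 2\}$. Put $\nu=(\nu_0+\nu_1)/2$. Then $\nu$ has strength $2e$ and $\nu(n)=(1-o(1))/V$. By Proposition~\ref{prop:limit}, we have $a_i(\nu)>0$ for $2e<i\le n/2$ and large $n$.

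Now let $0\le j<n/2$. We have $P_{n-j}(x)=(-1)^{n-x}P_j(x)$ and $v_{n-j}=v_j$. The sign $(-1)^{n-x}$ is positive on the support of $\nu_0$, and it is negative on the support of $\nu_1$ except at $x=n$. Hence
\[
a_{n-j}(\nu)=\omega_1+\tfrac12\bigl(a_j(\nu_0)-a_j(\nu_1)\bigr).
\]
The difference on the right vanishes for $j\le2e$. For $j>2e$, it is $o(1/V)$ uniformly in $j$ by Proposition~\ref{prop:limit}. So $\nu$ is feasible in \eqref{eq:LP} for large $n$, which completes the proof.
\end{proof}

\subsection{Johnson scheme}

\begin{proof}[Proof of Theorem~\ref{thm:johnson}~(a)]
Let $Z$ be a nonempty set of indices with largest element $z$. The Leibniz rule gives
\begin{equation}\label{eq:leibniz}
N_{\ell+1}[Z]=(\theta_z-\theta_\ell)N_\ell[Z]+N_\ell[Z\setminus\{z\}],
\end{equation}
where $N_\ell[\emptyset]=0$. If $z<\ell$, then $N_{\ell+1}$ vanishes on $Z$. It follows by induction that $N_\ell[Z]\ge0$ for all $\ell$ and $Z$.

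Now let $n\in Z$ and put $U_\ell=\binom{n-\ell}{i-\ell}N_\ell[Z]/\ell!^2$. We have $\theta_n-\theta_\ell=(n-\ell)(m+\ell+1)$. For $\ell<i$, equation \eqref{eq:leibniz} and $m\ge n(n-1)\ge\ell(\ell+1)$ give
\[
U_{\ell+1}\ge\frac{(i-\ell)(m+\ell+1)}{(\ell+1)^2}\,U_\ell\ge U_\ell .
\]
By \eqref{eq:hahn}, we conclude that $P_i[Z]=U_i-U_{i-1}+\cdots\ge0$. Lemma~\ref{lem:error} now gives $\LP(d)=|X|M(d)$.

It remains to show that $M(d)=\omega$, where $\omega=1/\binom{m+d-1}{d-1}$. Let $T=\{0,\dots,d-2\}$ and put
\[
t_\ell=\frac{\EE_\mu N_\ell-\omega N_\ell(\theta_n)}{\ell!^2}=\binom n\ell\Bigl(1-\omega\binom{m+\ell}\ell\Bigr).
\]
Then $t_\ell>0$ for $\ell\le d-2$, and $t_{d-1}=0$. The signed measure on $T\cup\{n\}$ given by $\nu(n)=\omega$ and
\[
\nu(x)=\sum_{\ell=x}^{d-2}\frac{\ell!^2\,t_\ell}{\prod_{s\le\ell,\,s\ne x}(\theta_x-\theta_s)}\qquad\text{for $x\in T$}
\]
has the same moments as $\mu$ up to degree $d-1$. This follows by expanding the Lagrange polynomials of $T$ in the basis $(N_\ell)$.

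The terms of the sum alternate in sign, and the first is positive. The absolute value of the ratio of the terms with indices $\ell+1$ and $\ell$ is at most
\[
\frac{(\ell+1)^2}{\theta_{\ell+1}-\theta_\ell}\cdot\frac{t_{\ell+1}}{t_\ell}\le\frac{(\ell+1)(n-\ell)}{2\ell+\delta+2}\le1 .
\]
The last step holds since $(\ell+1)(n-\ell-2)+n\le n(n-1)\le m$ for $0\le\ell\le n-3$. Hence $\nu$ is a probability measure. It attains equality in \eqref{eq:weak} for $f_T$, so $M(d)=\omega$.
\end{proof}

For part (b), we treat small and large distances separately.

\begin{lem}\label{lem:johnsonsmall}
If $m\ge n$, $d\le\sqrt n/9$, and $d\le i\le n/80$, then the extremal measure satisfies $\EE_\nu P_i\ge0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:error}, it suffices to show that $P_i[Z]\ge0$ for every $(d+1)$-set $Z$ containing $n$. This is clear for $i=d$, so let $\ell=i-d\ge1$.

The Jacobi matrix of the $P_i$ has diagonal entries $n+s(m+n-2s)$ and off-diagonal entries $(s+1)\sqrt{(n-s)(m-s)}$. By Gershgorin's theorem, all zeros of $P_i$ are at most $4im\le y\theta_n$, where $y=4i/n\le1/20$. They are also positive. By Rolle's theorem, the $\ell$ zeros of the derivative $P_i^{(d)}$ lie in $[0,y\theta_n]$. Let $C>0$ be the leading coefficient of $P_i^{(d)}$. For $\theta\ge0$, we then have
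\[
P_i^{(d)}(\theta)\ge C\bigl((\theta-y\theta_n)_+^\ell-(y\theta_n)^\ell\bigr).
\]

By the Hermite--Genocchi formula, $d!\,P_i[Z]$ is the mean of $P_i^{(d)}$ at a uniformly random convex combination of the points $\theta_z$ with $z\in Z$. The coefficient $u$ of $\theta_n$ in this combination has density $d(1-u)^{d-1}$, and all other points are nonnegative. Therefore
\[
\frac{d!\,P_i[Z]}{C\theta_n^\ell}\ge\int_y^1(u-y)^\ell\,d(1-u)^{d-1}\,du-y^\ell=\frac{(1-y)^i}{\binom i\ell}-y^\ell .
\]
Our hypotheses give $i^2\le2d^2+2\ell^2\le\ell n/20$, so that $iy\le\ell/5$. Hence $(1-y)^i\ge\exp(-1.1\,iy)\ge0.8^\ell$, while $\binom i\ell y^\ell\le(3iy/\ell)^\ell\le0.6^\ell$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:johnson}~(b)]
By Lemma~\ref{lem:johnsonsmall}, it remains to consider $i>n/80$. Put $\alpha=n/m\le1/(1+\epsilon)$ and $\epsilon'=\epsilon/(1+\epsilon)$. In what follows, $n$ is large, and all estimates are uniform in $m$ and $d$.

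We have $\mu(0)=(\delta+1)/(m+1)\ge\epsilon'$ and
\[
\frac{\mu(x+1)}{\mu(x)}=\frac{n-x}{m+x+2}\cdot\frac{2x+\delta+3}{2x+\delta+1}.
\]
So there is a constant $C\ge1$, depending only on $\epsilon$, such that
\[
\mu(x)\le\alpha^{x/2}\quad\text{for all $x$},\qquad\mu(x)\ge\alpha^{C(x+1)}\quad\text{for $x\le n/4$.}
\]
The $\theta_x$ are distinct integers and $\theta_n^d=\alpha^{-o(n)}$. Hence, for every admissible set, all values of the product in \eqref{eq:M} are at most $\alpha^{-o(n)}$, and its nonzero values are at least $\alpha^{o(n)}$. Let $T$ be the optimal set and put $f=f_T/f_T(\theta_n)$. Some $x\le d-1$ does not belong to $T$, so that
\[
M(d)=\EE_\mu f\ge\alpha^{o(n)}.
\]

Put $\eta=1/(100C)$. We claim that all elements of $T$ are at most $\eta n$. Otherwise, the two largest elements of $T$ form a pair $\{t,t+1\}$ with $t+1>\eta n$. Let $\tilde f$ be obtained from $f$ by replacing the zeros $\theta_t,\theta_{t+1}$ with $\theta_0,\theta_1$ and rescaling so that $\tilde f(\theta_n)=1$. Then $0\le\tilde f(\theta_x)\le\alpha^{-o(n)}$ for all $x$.

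Put $\gamma=\eta\epsilon'/4$. For $x\le\gamma n$, we have $\theta_x/\theta_n\le\gamma$ and
\[
\frac{\theta_t-\theta_x}{\theta_n}\ge\frac{(t-x)(\delta+1)}{n(m+1)}\ge2\gamma .
\]
Thus $\tilde f(\theta_x)\le f(\theta_x)/4$ for these $x$. It follows that
\[
\EE_\mu\tilde f\le\tfrac14M(d)+\alpha^{\gamma n/2-o(n)}<M(d),
\]
which contradicts Lemma~\ref{lem:moment}. This proves the claim.

For $i>n/80$, we have $v_i\ge\binom mi\ge\alpha^{-n/80}$. From \eqref{eq:crude} and the claim, we obtain
\[
\frac{\EE_\nu P_i}{\sqrt{v_i}}\ge M(d)\sqrt{v_i}-\max_{t\in T}\mu(t)^{-1/2}\ge\alpha^{-n/160+o(n)}-\alpha^{-n/200-C/2}>0 .
\]
The theorem now follows from \eqref{eq:criterion}.
\end{proof}

\end{document}
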